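\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\M}{\overline M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\dd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Kontsevich spaces of Fano type]{Kontsevich spaces of Fano type and rational curves in homogeneous varieties}
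\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30, 14M15; Secondary 14H10, 14J45, 14L24}
\keywords{Stable maps; Mori dream spaces; Cox rings; Varieties of Fano type; Flag varieties}

\begin{abstract}
A $\QQ$-factorial variety of Fano type is a Mori dream space. We study the Fano type property for the Kontsevich space of $n$-pointed rational curves of degree $d$ in a rational homogeneous variety $G/P$. We prove that it forces $n+d\leq 6$. This bound is also sufficient for all complete flag varieties, for $d\leq 3$ whenever $G/P$ has no exposed short root, in particular whenever $G$ is simply laced, and for $d\leq 4$ on Lagrangian Grassmannians. We also show that the spaces of rational quintics in Lagrangian Grassmannians and of rational quartics in Grassmannians are of Fano type.
\end{abstract}

\maketitle

\section{Introduction}
The \textit{Kontsevich space} $\M_{0,n}(X,\beta)$ compactifies the family of $n$-pointed rational curves of class $\beta$ in a projective variety $X$. When $X$ is rational homogeneous, it is an irreducible projective variety with finite quotient singularities \cite{FP97}, \cite{Th98}, \cite{KP01}.

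A basic question on its birational geometry is whether it is a \textit{Mori dream space} in the sense of Y. Hu and S. Keel \cite{HK00}, that is whether its Cox ring is finitely generated. In that case its nef, movable and effective cones are rational polyhedral, and Mori's program can be run for every divisor. D. Chen and I. Coskun asked this for $\M_{0,0}(\PP^d,d)$ \cite[Question 3.21]{CC11}. By \cite{BCHM10} the answer is positive for every Kontsevich space \textit{of Fano type}.

For projective spaces, the effective and nef cones were studied by I. Coskun, J. Harris and J. Starr \cite{CHS08}, \cite{CHS09}. Mori's program for twisted cubics was carried out in \cite{Ch08}, and recently A. Massarenti proved that $\M_{0,0}(\PP^r,d)$ is of Fano type for $d\leq 4$ \cite{Ma26}. For Grassmannians, the stable base loci in degrees two and three were computed in \cite{CC10}. Results on finite generation for other targets have mainly concerned conics. Grassmannians of lines are treated in \cite{ChM17}. E. Corniani and A. Massarenti used complete symplectic quadrics to find the Mori chamber decomposition for conics in the Lagrangian Grassmannian $LG(r,2r)$ \cite{CM22}. One-pointed conics in $LG(r,2r)$ are treated in \cite{FMW26}, and the sphericality of spaces of conics in \cite{KwP26}.

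In this paper we approach the question for all types at once. Let $G$ be semi-simple and simply connected, let $B\subseteq P$ be a Borel and a parabolic subgroup, and set $X=G/P$. Let $I$ index the simple roots $\alpha_i$, and let $I_P\subseteq I$ index those that are not roots of the Levi factor of $P$. A non-zero effective class $\beta$ is a combination $\sum_{i\in I_P}d_i\ell_i$ of the Schubert lines, and its \textit{degree} is $d=\sum d_i$.

Following \cite{LM03}, for $i\in I_P$ we call $\alpha_i$ an \textit{exposed short root} if, once the other nodes of $I_P$ are deleted from the Dynkin diagram, its connected component contains a longer root. There are no such roots if $G$ is simply laced. Taking $G$ to cover the connected automorphism group, the only varieties of Picard rank one that have such a root are $F_4/P_3$, $F_4/P_4$ and the symplectic Grassmannians $SG(k,2r)$ with $1<k<r$. Our main result collects Proposition \ref{bound} and Theorems \ref{flags}, \ref{cubics}, \ref{quintics}.

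\begin{thm}\label{A}
Let $\beta$ be an effective class of degree $d\geq 1$ on $X=G/P$. If $\M_{0,n}(X,\beta)$ is of Fano type then
$$n+d\leq 6.$$
Conversely, if $n+d\leq 6$ then $\M_{0,n}(X,\beta)$ is of Fano type, and hence a Mori dream space, in each of the following cases:
\begin{itemize}
\item[(a)] $X=G/B$ is a complete flag variety of any type;
\item[(b)] $X$ has no exposed short root and $d\leq 3$;
\item[(c)] $X=LG(r,2r)$ and $d\leq 4$.
\end{itemize}
\end{thm}

In these cases the answer does not depend on the target, and it is the same as for $\M_{0,n+d}$. The Fano property behaves differently: the space of conics in $LG(r,2r)$ is Fano only for $r\leq 6$ \cite{CM22}. Theorem \ref{quintics} also gives the following.

\begin{thm}\label{B}
The space $\M_{0,0}(LG(r,2r),5)$ is of Fano type for every $r\geq 2$. The spaces $\M_{0,0}(X,4)$ and $\M_{0,1}(X,4)$ are of Fano type for every Grassmannian $X$.
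\end{thm}

L. Braun has shown, in a recent preprint, that $\M_{0,7}$ is not a Mori dream space \cite{Br26}. Through Proposition \ref{notMDS}, this shows that our bound is sharp for finite generation too.

\begin{thm}\label{C}
In cases (a) and (b) of Theorem \ref{A}, assume that $d_i\leq 1$ for all $i$. Then $\M_{0,n}(X,\beta)$ is a Mori dream space if and only if $n+d\leq 6$.
\end{thm}

For instance, $\M_{0,0}(G/B,\sum_{i\in I}\ell_i)$ is a Mori dream space exactly when $G$ has rank at most six.

As in \cite{CHS09}, we regard the intersections of a curve with a hyperplane section as $d$ additional marked points. The anti-canonical class then takes the same form as that of $\M_{0,n+d}$, up to a term involving the Chern character of $X$. For $G/B$ this term vanishes. To prove (b) we lift curves to $G/B$. The lifts may have large degree, so we pass to a space of parametrized lifts, which has a birational model of Fano type, and recover $\M_{0,n}(X,\beta)$ from an $SL(2)$-quotient. For (c) and Theorem \ref{B} we control the additional term by a log canonical determinantal divisor.

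\begin{Remark}
We do not obtain a complete classification. Exposed short roots are not covered by (b), and for a general $G/P$ we leave open the cases with $d\geq 4$ and $n+d\leq 6$. For Lagrangian Grassmannians the only cases left are $(n,d)=(1,5)$ and $(0,6)$.
\end{Remark}

\subsection*{Organization of the paper}
We work over $\CC$, and divisors have rational coefficients. In Section \ref{sdiv} we collect relations among divisor classes and give a criterion for being of Fano type. In Section \ref{sbound} we prove that $n+d\leq 6$ is necessary. Section \ref{sflag} deals with complete flag varieties, and Section \ref{sgraph} with curves of degree at most three. Finally, in Section \ref{sLG} we treat Grassmannians and Lagrangian Grassmannians.

\section{Divisors on Kontsevich spaces}\label{sdiv}
We refer to \cite{KoM98} for klt and log canonical pairs.

\begin{Definition}
A normal projective variety $Z$ is \textit{of Fano type} if there is an effective divisor $\Xi$ such that $(Z,\Xi)$ is klt and $-(K_Z+\Xi)$ is ample.
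\end{Definition}

\begin{Remark}\label{FT}
We will use the following facts about such a pair $(Z,\Xi)$.
\begin{itemize}
\item[(i)] If $Z$ is $\QQ$-factorial then it is a Mori dream space \cite[Corollary 1.3.2]{BCHM10}.
\item[(ii)] Being of Fano type is preserved by flips and by surjective morphisms with connected fibers onto normal projective varieties \cite[Lemma 2.8]{PS09}. So, if $Z$ is $\QQ$-factorial, the section ring of an effective divisor is finitely generated and its $\Proj$ is of Fano type.
\item[(iii)] Any finite set of exceptional divisors over $Z$ with log discrepancy at most one is the set of exceptional divisors of a projective birational morphism $Z'\to Z$ with $Z'$ $\QQ$-factorial \cite[Corollary 1.4.3]{BCHM10}. The crepant boundary $\Xi'$ is effective and $-(K_{Z'}+\Xi')$ is nef and big, so $Z'$ is of Fano type.
\item[(iv)] A GIT quotient of $Z$ by a reductive group, with respect to an ample linearized line bundle, is of Fano type \cite[Corollary 3]{BGLM24}. The divisor $\Xi$ need not be invariant.
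\end{itemize}
By (ii), if $\M_{0,n+1}(X,\beta)$ is of Fano type then so is $\M_{0,n}(X,\beta)$.
\end{Remark}

Write $\M=\M_{0,n}(X,\beta)$, and let $\MM$ be the corresponding stack. It is smooth over the stack of $n$-pointed pre-stable curves, so its boundary $\Delta$ has normal crossings. The variety $\M$ is irreducible and rational \cite{KP01}, with quotient singularities. Hence linear and numerical equivalence agree on $\Pic(\M)_\QQ=\Pic(\MM)_\QQ$. Let $\pi:\mathcal C\to\MM$ be the universal curve, $\omega$ its relative dualizing class, and $f:\mathcal C\to X$ the universal map.

\begin{Notation}\label{not}
Let $L_i$, $i\in I_P$, be the globally generated line bundles dual to the $\ell_i$, and set $L=\sum L_i$. Let $J=I_P\sqcup\{x_1,\dots,x_n\}$, where the $x_k$ are the marked points. For $j\in J$ define a divisor class $D_j$ on $\mathcal C$: it is $f^*L_j$ if $j\in I_P$, and the corresponding section if $j$ is a marked point. Let $d_j$ be its degree on the fibers, and set
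$$\dd=(d_j)_{j\in J},\qquad N=|\dd|=\textstyle\sum_j d_j=n+d.$$
We denote by $e_j$ the unit vectors of $\mathbb N^J$. A \textit{splitting} is an unordered decomposition $s:\dd=\dd'+\dd''$ in $\mathbb N^J$ in which neither summand is $0$ or $e_{x_k}$. It gives a boundary divisor $\Delta_s$, and $\Delta=\sum_s\Delta_s$. Since $P$ is connected, the evaluation at a marked point has irreducible fibers, and so each $\Delta_s$ is irreducible. Finally, set
$$U_j=-\pi_*(D_j\cdot\omega),\quad H_{ij}=\pi_*(D_i\cdot D_j),\quad T_j=H_{jj}-U_j,\quad H=\pi_*f^*L^2.$$
In particular $U_{x_k}=-\psi_k$.
\end{Notation}

The following formulas are due to A. J. de Jong and J. Starr \cite{dJS17}. We recall the argument.

\begin{Lemma}
In $\Pic(\MM)_\QQ$ we have
\begin{align}
2H_{ij}&=d_jU_i+d_iU_j+\sum_s(d_i'd_j''+d_i''d_j')\Delta_s,\label{H}\\
-K_{\MM}&=\pi_*f^*\ch_2(T_X)-\tfrac12\pi_*(f^*c_1(X)\cdot\omega)+\sum_{k=1}^nU_{x_k}+2\Delta.\label{K}
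\end{align}
\end{Lemma}
\begin{proof}
We may discard the curves with two or more nodes. Let $D$ be a combination of the $D_j$, with degree $e$ on the fibers and degrees $e',e''$ on the two components over $\Delta_s$. If $e'\neq e''$ let $\mathcal C_s''$ be the divisor swept out by the second component. Then $2D+e\omega-\sum_s(e'-e'')\mathcal C_s''$ has degree zero on all components of the fibers, so it is a pull-back. Since $\pi_*(\mathcal C_s''\cdot\mathcal C_s'')=-\Delta_s$ and $\pi_*\omega^2=-\Delta$, squaring $2D+e\omega$ gives
$$\pi_*(D^2+eD\cdot\omega)=\sum_se'e''\Delta_s.$$
Polarizing we get (\ref{H}). The stack of pre-stable curves has canonical class $\sum\psi_k-2\Delta$, and the relative tangent bundle of $\MM$ over it is $\pi_*f^*T_X$. So (\ref{K}) follows from Grothendieck--Riemann--Roch.
\end{proof}

Order $J$, and let $c=(c_{ij})$ be a symmetric bilinear form on $\QQ^J$. Then (\ref{H}) yields
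\begin{equation}\label{Ac}
A(c):=\sum_{i<j}c_{ij}H_{ij}+\frac12\sum_jc_{jj}T_j=\frac12\sum_jc(e_j,\dd-e_j)U_j+\frac12\sum_sc(\dd',\dd'')\Delta_s.
\end{equation}

\begin{Lemma}\label{nef}
The following classes are semi-ample: $H$, the $H_{ij}$ with $i\neq j$, the $T_j$ with $d_j>0$, and the $U_j$ with $d_j=0$. Furthermore, some ample class is a combination of $H$, the $ev_k^*L$ and the $\Delta_s$, with non-negative coefficient of $H$.
\end{Lemma}
\begin{proof}
Fix a stable map. For $i,j\in I_P$, two general members of $|L_i|$ and $|L_j|$ have no common point on its image. So $H_{ij}$ is represented by an effective divisor missing this map, also when $i=j$. Moreover $H_{ix_k}=ev_k^*L_i$, $H_{x_kx_l}=0$ for $k\neq l$, and $T_{x_k}=0$.

If $j\in I_P$ and $d_j>0$, a general member of $|L_j|$ cuts the given curve in $d_j$ distinct smooth points. By adjunction $T_j$ is the class of the branch divisor of its inverse image in $\mathcal C$, and this divisor misses the given map. If $d_j=0$ then $D_j$ is the pull-back of a globally generated class, and $U_j$ is twice that class.

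Finally, $L$ induces a finite morphism $\M\to\M_{0,n}(\PP^r,d)$ for some $r\geq 2$. The rational Picard group of the target is generated by the analogues of $H$, $ev_k^*L$, $\Delta_s$ \cite{Pan99}. Pull back an ample class and add a large multiple of $H$.
\end{proof}

\begin{Lemma}\label{crit}
Assume that
$$-K_{\MM}=\Gamma+\sum_sb_s\Delta_s+\sum_ta_tA_t,$$
where $\Gamma$ is effective, $(\MM,\Gamma+\Delta)$ is log canonical, $0<b_s<1$, $a_t>0$, and the $A_t$ are nef. Assume also that some ample class is a combination of $\Gamma$, the $\Delta_s$ and the $A_t$, with non-negative coefficient of $\Gamma$. Then $\M$ is of Fano type.
\end{Lemma}
\begin{proof}
Splitting off a small multiple of this ample class, we find $0\leq\Xi\leq\Gamma+\Delta$ with $-(K_{\MM}+\Xi)$ ample. Since $\MM$ is smooth, $(1-\varepsilon)\Xi$ is a klt boundary with the same property for $0<\varepsilon\ll1$. Now $K_{\MM}$ is the pull-back of $K_{\M}$ plus an effective branch divisor, and the klt property descends along finite quotients \cite[Proposition 5.20]{KoM98}.
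\end{proof}

\section{Stable curves inside Kontsevich spaces}\label{sbound}
The obstructions come from a boundary stratum which, for projective spaces, was used in \cite{CHS09} to compute the ample cone.

\begin{Construction}\label{star}
Let $N\geq3$, and let $\Sigma$ be the fiber product over $X$ of $d_i$ copies of $\M_{0,1}(X,\ell_i)$ for all $i\in I_P$. It parametrizes $d$ lines through a common point. Attaching these lines to the first $d$ marked points of a contracted stable curve we get a finite unramified morphism
$$\xi:\M_{0,N}\times\Sigma\longrightarrow\MM$$
onto a boundary stratum of codimension $d$. Its normal bundle $\mathcal N$ is the sum of the line bundles smoothing the $d$ nodes. On $F=\M_{0,N}\times\{pt\}$ these have classes $-\psi_1,\dots,-\psi_d$.
\end{Construction}

\begin{Proposition}\label{bound}
If $n+d\geq7$ then $\M_{0,n}(X,\beta)$ is not of Fano type.
\end{Proposition}
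\begin{proof}
We first check that $\MM\to\M$ is an isomorphism in codimension one. Note that $c_1(X)\cdot\beta\geq2d$. If a map with irreducible domain has a non-trivial automorphism then $n\leq2$, so $d\geq5$. Such a map factors through a cyclic cover of degree $k\geq2$, which is determined by two branch points. Hence these maps have codimension at least $(1-\frac1k)c_1(X)\cdot\beta-2\geq d-2$.

At a general point of $\Delta_s$ the node is general on each non-contracted component, so an automorphism preserving both components is trivial. The components can be exchanged only if $n=0$ and they are isomorphic pointed maps of class $\beta/2$. This is not the general case, since such maps through a given point move in dimension at least $d-2$.

Therefore, if $\M$ is of Fano type there is an effective klt boundary $\Xi$ on $\MM$ with $A=-(K_{\MM}+\Xi)$ ample. Its multiplicity $\mu$ along the image of $\xi$ satisfies $\mu<d$. Take $k$ such that $k\Xi$ is integral. The leading term of its equation is a non-zero section of $\xi^*\OO(k\Xi)\otimes\Sym^{k\mu}\mathcal N^\vee$. Restrict it to a general $F$ and take a non-zero monomial component. By adjunction we get rational numbers $m_p$, with sum $\mu$, such that the class
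$$\Xi_{|F}+\sum_{p=1}^dm_p\psi_p=-K_F-\sum_{p=1}^d(1-m_p)\psi_p-A_{|F}$$
is effective. Averaging over $S_N$ shows that $-K_F-\frac{d-\mu}{N}\sum_{p=1}^N\psi_p$ is big. The $\psi_p$ are nef, so $-K_F$ is big.

On the other hand, let $B_k$ be the sum of the boundary divisors of $\M_{0,N}$ of type $(k,N-k)$. By \cite{KeM13} the $B_k$ with $2\leq k\leq N/2$ are linearly independent and generate the cone of symmetric effective classes, and
$$-K_F=\sum_k\Big(2-\frac{k(N-k)}{N-1}\Big)B_k.$$
For $N\geq7$ the coefficient of $B_3$ is not positive, so $-K_F$ is not big. This is a contradiction.
\end{proof}

\begin{Proposition}\label{notMDS}
Assume that $d_j=1$ for at least $m\geq3$ indices $j\in J$. If $\M$ is a Mori dream space then so is $\M_{0,m}$.
\end{Proposition}
\begin{proof}
Fix $m$ such indices, and $F$ as in Construction \ref{star}. For each chosen $j\in I_P$ take a member of $|L_j|$ missing the common point of the lines. It meets the line of class $\ell_j$ transversally in one point and misses the other lines. So near $\xi(F)$ the universal curve has $m$ disjoint sections, which define a rational map $\rho:\M\dashrightarrow\M_{0,m}$ regular along $\xi(F)$.

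The restriction of $\rho\circ\xi$ to $F$ is a forgetful morphism, so it has a section. Hence there is a morphism $\iota$ from $\M_{0,m}$ to the domain of $\rho$ with $\rho\circ\iota=\mathrm{id}$. If $\M$ is a Mori dream space then the ring $\bigoplus_{D\in\Pic(\M_{0,m})}H^0(\M,\rho^*D)$ is finitely generated, and $\iota^*$ maps it onto the Cox ring of $\M_{0,m}$.
\end{proof}

Together with \cite{Br26}, this gives the ``only if'' part of Theorem \ref{C}. That preprint is not used anywhere else.

\section{Rational curves in complete flag varieties}\label{sflag}
In this section $X=G/B$, and we identify $\ell_i$ with the simple coroot $\alpha_i^\vee$. Fix a positive definite rational form $(\,,)$ on the coroot lattice which is invariant under the Weyl group. Extend it to $\QQ^J$ by putting the $e_{x_k}$ in its kernel.

\begin{Lemma}\label{GB}
We have $-K_{\MM}=\sum_{j\in J}U_j+2\Delta$ and
\begin{equation}\label{kill}
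0=\sum_{i,j}(e_i,e_j)H_{ij}=\sum_j(e_j,\dd)U_j+\sum_s(\dd',\dd'')\Delta_s.
\end{equation}
\end{Lemma}
\begin{proof}
The Chern roots of $T_X$ are the positive roots $\gamma$. So $c_1(X)=2\sum L_i$ and $\ch_2(T_X)=\frac12\sum\gamma^2$. By Borel's presentation of $H^*(X,\QQ)$, quadratic invariants of the Weyl group vanish in cohomology. Hence $\ch_2(T_X)=0$ and $\sum(\alpha_i^\vee,\alpha_j^\vee)L_iL_j=0$. Now apply (\ref{K}) and (\ref{H}).
\end{proof}

\begin{thm}\label{flags}
If $n+d\leq6$ then $\M_{0,n}(G/B,\beta)$ is of Fano type.
\end{thm}
\begin{proof}
By Remark \ref{FT} we may assume that $N=6$. Let $J_+=\{j\in J\:|\:d_j>0\}$. Given rational numbers $y_j$, $j\in J_+$, set $c_{ij}=\frac25+y_i+y_j$ for $i,j\in J_+$ and $c_{ij}=0$ otherwise. For $j\in J_+$ we have
$$c(e_j,\dd-e_j)=2+4y_j+\sum_{i\in J_+}d_iy_i,$$
and this affine function of $(y_j)$ is invertible. In particular, by (\ref{Ac}), the classes $H_{ij}$ with $i<j$ in $J_+$ and $T_j$ with $j\in J_+$ span all the $U_j$, $j\in J_+$, modulo boundary divisors.

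For $0<\varepsilon\ll1$ choose $y_j=O(\varepsilon)$ such that $c(e_j,\dd-e_j)=2+2\varepsilon(e_j,\dd)$ for all $j\in J_+$. Adding $\varepsilon$ times (\ref{kill}) to the anti-canonical class and using (\ref{Ac}) we get
$$-K_{\MM}=A(c)+\sum_{j\notin J_+}\big(1+\varepsilon(e_j,\dd)\big)U_j+\sum_sb_s\Delta_s,\qquad b_s=2+\varepsilon(\dd',\dd'')-\tfrac12c(\dd',\dd'').$$
We may assume that $|\dd'|\leq3$. If $|\dd'|=1$ then $\dd'=e_j$ with $j\in I$, and $b_s=1-\varepsilon(e_j,e_j)$. If $|\dd'|=2$ or $3$ then $b_s$ is $\frac25+O(\varepsilon)$ or $\frac15+O(\varepsilon)$ respectively. Hence $0<b_s<1$ for all $s$.

By Lemma \ref{nef} the other summands form a combination of nef classes with positive coefficients. Together with the $\Delta_s$, these classes span all the $U_j$. So, by (\ref{H}) and Lemma \ref{nef}, their span contains an ample class. We conclude by Lemma \ref{crit} with $\Gamma=0$.
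\end{proof}

\section{Graph spaces and curves of degree at most three}\label{sgraph}
We return to an arbitrary $X=G/P$. Throughout this section $d\leq3$ and $n=6-d\geq3$. Lifting curves from $G/P$ to $G/B$ is the idea behind Peterson's comparison formula \cite{Wo05}. The description of $\M_{0,0}(\PP^r,d)$ as a quotient of a graph space is due to A. Parker \cite{Par07}.

\begin{Construction}\label{graph}
Let $p:G/B\to X$ be the projection, $\Phi^+$ the set of positive roots of the Levi factor of $P$, and $\delta$ the sum of their coroots. Then $\langle\gamma,\delta\rangle>0$ for all $\gamma\in\Phi^+$, and $\delta$ is a combination with positive coefficients of the $\alpha_i^\vee$ with $i\notin I_P$. For $k\gg0$ set $\widetilde\beta=\sum_{i\in I_P}d_i\alpha_i^\vee+k\delta$, so that $p_*\widetilde\beta=\beta$. Consider the \textit{graph spaces} and the natural morphisms
$$q:\ \GG=\M_{0,n}(G/B\times\PP^1,(\widetilde\beta,1))\longrightarrow\GG_X=\M_{0,n}(X\times\PP^1,(\beta,1))\longrightarrow\M.$$
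The group $SL(2)$ acts on $\GG$ and $\GG_X$ through $\PP^1$, and $q$ is invariant. We denote by $\GG^\circ$, $\GG_X^\circ$, $M^\circ$ the loci of maps with irreducible domain.

We use Notation \ref{not} on $\GG$, with index set $\widetilde J\sqcup\{*\}$. Here $\widetilde J=I\sqcup\{x_1,\dots,x_n\}$, and $*$ corresponds to the factor $\PP^1$. A splitting is determined by its \textit{tail} $\bt\in\mathbb N^{\widetilde J}$, the summand not involving $*$. The classes $O_j=H_{j*}$, $j\in\widetilde J$, are semi-ample by Lemma \ref{nef}. Let $g:\GG\to Z$ be the contraction induced by their sum, and define $g_X:\GG_X\to Z_X$ in the same way. Each class $O_j$ on $\GG_X$ pulls back to $O_j$ on $\GG$, so there is an induced morphism $Z\to Z_X$.
\end{Construction}

The variety $Z$ is a pointed version of Drinfeld's space of quasi-maps, see \cite{FFKM99}. We need only the following properties.

\begin{Lemma}\label{contr}
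The morphisms $g$ and $g_X$ are birational, and they are isomorphisms over the images of $\GG^\circ$ and $\GG_X^\circ$. The divisor $\Delta_{\bt}$ is $g$-exceptional unless $|\bt|=1$ or $\bt$ consists of two marked points.
\end{Lemma}
\begin{proof}
Fix $y\in\PP^1$. For $j\in I$ and $\Pi\in|L_j|$, the maps whose image meets $\Pi\times\{y\}$ form a divisor of class $O_j$. If $j$ is a marked point, the same holds for the maps sending it to $G/B\times\{y\}$. All these divisors are unions of fibers of $g$.

Consider a stable map in the same fiber as the graph of a morphism $\varphi:\PP^1\to G/B$ with distinct marked points. Taking $y$ general and varying $\Pi$, we see that its component dominating $\PP^1$ is the graph of $\varphi$, and so carries the whole degree. Its marked points have the same distinct images in $\PP^1$. By stability the two maps coincide. The same argument applies to $g_X$, and Zariski's main theorem gives the first claim.

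A tail of degree $e$ with $m$ marked points, attached at a fixed point, moves in a family of dimension $2e+m-2$. This family misses the divisors above for general $y$ and $\Pi$, so $g$ contracts it. Its dimension is positive unless $(e,m)=(1,0)$ or $(0,2)$.
\end{proof}

Divide the indices into \textit{light} ones, \textit{heavy} ones and those of the Levi factor:
$$J_l=\{x_1,x_2,x_3\},\qquad J_h=I_P\sqcup\{x_4,\dots,x_n\},\qquad I\setminus I_P.$$
Both $J_l$ and $J_h$ have total degree three. For a tail $\bt$ set $l=\sum_{j\in J_l}t_j$ and $h=\sum_{j\in J_h}t_j$. We say that $\bt$ is \textit{small} if it is supported on $J_l\sqcup J_h$ and $h\leq1$. The next proof extends to pointed curves the computation of discrepancies for zastava spaces by A. Braverman and M. Finkelberg \cite[Section 5]{BF14}.

\begin{Proposition}\label{model}
There is an open subset $\mathcal U\subseteq\GG$, obtained by removing some divisors $\Delta_{\bt}$ with $\bt$ not small, which is isomorphic in codimension one, over $Z$, to a $\QQ$-factorial variety $Z'$ of Fano type.
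\end{Proposition}
\begin{proof}
As in the proof of Proposition \ref{bound}, general maps in the boundary divisors have no non-trivial automorphisms, and neither do the maps in $\GG^\circ$. So we need not distinguish $\GG$ from its stack when computing with divisors.

Since $H_{**}=0$, formula (\ref{H}) gives $U_*=0$ and $U_j=2O_j-\sum_{\bt}t_j\Delta_{\bt}$. The target $G/B\times\PP^1$ is a complete flag variety. So Lemma \ref{GB} and (\ref{H}) yield
$$-K_{\GG}=2\sum_jO_j+\sum_{\bt}(2-|\bt|)\Delta_{\bt},\qquad H_{ij}=d_jO_i+d_iO_j-\sum_{\bt}t_it_j\Delta_{\bt}.$$
Let $O_l$ and $O_h$ be the sums of the $O_j$ over $J_l$ and $J_h$. We apply the second formula to the semi-ample class $E=\sum_{i\in J_l,j\in J_h}H_{ij}$, to the vanishing of $H_{ij}$ for distinct $i,j\in J_l$, and to the relation (\ref{kill}) for the form of $G$. We get
$$E=3O_l+3O_h-\sum_{\bt}lh\,\Delta_{\bt},\qquad\sum_{\bt}\binom l2\Delta_{\bt}=2O_l,\qquad\sum_{\bt}(\bt,\bt)\Delta_{\bt}=2\sum_j(e_j,\dd)O_j.$$
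Hence, for $0<\varepsilon\ll1$,
$$-K_{\GG}=\frac3{10}E+\sum_ja_jO_j+\sum_{\bt}b_{\bt}\Delta_{\bt},\qquad b_{\bt}=2-|\bt|+\frac12\binom l2+\frac3{10}lh-\varepsilon(\bt,\bt).$$
Up to $O(\varepsilon)$, the coefficient $a_j$ equals $\frac1{10}$ on $J_l$, $\frac{11}{10}$ on $J_h$ and $2$ on $I\setminus I_P$. So $\sum a_jO_j$ is the pull-back of an ample class on $Z$.

If $|\bt|=1$ then $b_{\bt}=1-\varepsilon(\bt,\bt)\in(0,1)$. If $|\bt|\geq2$ then $h\leq|\bt|-l$ gives
$$b_{\bt}\leq2-l+\frac12\binom l2-\Big(1-\frac{3l}{10}\Big)(|\bt|-l)\leq\frac12.$$
For small tails the values of $b_{\bt}$, up to $O(\varepsilon)$, are as follows:
$$\begin{array}{c|cccccc}
(l,h)&(2,0)&(3,0)&(0,1)&(1,1)&(2,1)&(3,1)\\ \hline
b_{\bt}&1/2&1/2&1&3/10&1/10&2/5
\end{array}$$
A tail consisting of two marked points is either small, or has $(l,h)=(0,2)$ and $b_{\bt}=0$.

Take a general effective representative of $E$, and set $\Xi=\frac3{10}E+\sum b_{\bt}\Delta_{\bt}$. All log discrepancies of $(\GG,\Xi)$ are positive. By Lemma \ref{contr} the components with negative coefficient are $g$-exceptional, so $g_*\Xi$ is effective. Since $-(K_{\GG}+\Xi)$ is the pull-back of an ample class, we have $K_{\GG}+\Xi=g^*(K_Z+g_*\Xi)$, and $(Z,g_*\Xi)$ is klt with $-(K_Z+g_*\Xi)$ ample.

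By Remark \ref{FT}(iii) there is a $\QQ$-factorial variety $Z'\to Z$ of Fano type extracting exactly the exceptional $\Delta_{\bt}$ with $b_{\bt}\geq0$. It has the same prime divisors as $\mathcal U=\GG\setminus\bigcup_{b_{\bt}<0}\Delta_{\bt}$.
\end{proof}

\begin{Lemma}\label{dom}
The morphism $\GG\to\GG_X$ is surjective with connected fibers. If $X$ has no exposed short root then every boundary divisor of $\M$ is the image under $q$ of a divisor $\Delta_{\bt}$ with $\bt$ small.
\end{Lemma}
\begin{proof}
For the first claim we may assume that $P\neq B$. Let $\mathbb K$ be the function field of $\GG_X^\circ$, and $\varphi:\PP^1_{\mathbb K}\to X$ the generic map. Since $p$ is Zariski locally trivial and proper, $\varphi$ has a lift $\widetilde\varphi$ to $G/B$, which we choose independently of $k$. For $k\gg0$ the class $\widetilde\beta-[\widetilde\varphi]$ is an effective class on $P/B$. Represent it by a rational curve through the base point. Translate this curve by an element of $G(\mathbb K)$ so that it passes through $\widetilde\varphi(0)$, and attach it to the graph of $\widetilde\varphi$. This gives a rational section of $\GG\to\GG_X$. Both varieties are irreducible and normal, so the Stein factorization is trivial.

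Given a splitting $s$ for $\M$, one of its summands has heavy degree at most one, because the total heavy degree is three. Regard this summand as a small tail $\bt$. Its curve class $\beta'$ is either $0$ or $\alpha_i^\vee$ with $i\in I_P$. Since $\alpha_i$ is not exposed, a root $\gamma\in\Phi^+$ is either orthogonal to $\alpha_i$ or not longer than it. Hence $\langle\gamma,\beta'\rangle\geq-1$.

Let $\widetilde f:C=C'\cup C''\to G/B$ come from a general point of $\Delta_{\bt}$, with tail $C'$. The pull-back of the relative tangent bundle $T_p$ is filtered by line bundles indexed by $\gamma\in\Phi^+$. They have degree $\langle\gamma,\beta'\rangle\geq-1$ on $C'$ and $\langle\gamma,\widetilde\beta-\beta'\rangle\geq0$ on $C''$. Therefore $H^1(C,\widetilde f^*T_p)=0$, and every deformation of the pointed map $p\circ\widetilde f$ lifts to a deformation of $\widetilde f$. The map to $\PP^1$ deforms along with the domain. So $\Delta_{\bt}$ dominates the irreducible divisor $\Delta_s$.
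\end{proof}

\begin{thm}\label{cubics}
If $X$ has no exposed short root, $d\leq3$ and $n+d\leq6$, then $\M_{0,n}(X,\beta)$ is of Fano type.
\end{thm}
\begin{proof}
By Remark \ref{FT} it is enough to treat $n=6-d$. Let $A$ be a very ample divisor on $\M$, and set
$$R=\bigoplus_{m\geq0}H^0(\mathcal U,mq^*A).$$
By Proposition \ref{model} this is the section ring of an effective divisor on $Z'$. So $R$ is finitely generated and $\Proj R$ is of Fano type. Since $\mathcal U$ is invariant, $SL(2)$ acts rationally on $R$. We claim that
$$R^{SL(2)}=\bigoplus_{m\geq0}H^0(\M,mA).$$
The right-hand side is contained in the left-hand side. Conversely, take an invariant $u\in R_m$. By Lemma \ref{contr} we may view $\GG_X^\circ$ as an open subset of $Z_X$. Over it the morphism $Z'\to Z_X$ is proper, with connected fibers by Lemma \ref{dom}, and $q^*A$ is the pull-back of a divisor on $\GG_X^\circ$. Hence $u$ comes from a regular section on $\GG_X^\circ$.

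Since $n\geq3$ we have $\GG_X^\circ\cong M^\circ\times PGL(2)$. So, being invariant, $u$ comes from a regular section on $M^\circ$. By Lemma \ref{dom} each boundary divisor of $\M$ is dominated by a divisor of $\GG$ meeting $\mathcal U$. Therefore this section has no poles along the boundary, and the claim follows.

Thus $\M$ is a GIT quotient of $\Proj R$, and we conclude by Remark \ref{FT}(iv).
\end{proof}

\section{Moduli spaces of quartics and quintics in Lagrangian Grassmannians}\label{sLG}
Now let $X$ be either the Grassmannian of $a$-dimensional subspaces of $V=\CC^{a+b}$, or $LG(r,2r)$, in which case $a=b=r$. Assume that $d\geq2$. Let $\mathcal S$ and $\mathcal Q$ be the universal subbundle and quotient bundle, and set $\sigma_2=c_2(\mathcal Q)$, $\sigma_{1,1}=c_2(\mathcal S^\vee)$. We attach to $X$ a list of $\kappa$ pairs $(m,\sigma)$:
\begin{itemize}
\item[-] for the Grassmannian $\kappa=2$, and the pairs are $(b,\sigma_2)$ and $(a,\sigma_{1,1})$;
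\item[-] for $LG(r,2r)$ we have $\kappa=1$, and the pair is $(r,\sigma_2)$.
\end{itemize}
In the first case $T_X=\mathcal S^\vee\otimes\mathcal Q$, so $\ch_2(T_X)=L^2+\frac{b-a}2(\sigma_2-\sigma_{1,1})$ with $L^2=\sigma_2+\sigma_{1,1}$. In the second $T_X=\Sym^2\mathcal S^\vee$, so $\ch_2(T_X)=\sigma_2$ with $L^2=2\sigma_2$. In both cases $c_1(X)=(2+\sum(m-1))L$.

Set $H_\sigma=\pi_*f^*\sigma$, and write $T$ for $T_j$, where $j$ is the only element of $I_P$. Then $\sum H_\sigma=\frac\kappa2H$, and (\ref{H}), (\ref{K}) give
\begin{align}
T&=\frac{d-1}dH+\sum_s\frac{d'd''}d\Delta_s,\label{T}\\
-K_{\MM}&=\sum_{(m,\sigma)}\Big(mH_\sigma-\frac{m-1}2T\Big)+\sum_{j\in J}U_j+2\Delta,\label{KLG}
\end{align}
where $d',d''$ are the degrees of the two components. For unpointed conics in $LG(r,2r)$ this is the canonical class of the stack found in \cite{CM22}. Our aim is to represent most of the first sum in (\ref{KLG}) by a log canonical divisor. We use a product of minors familiar from Frobenius splitting, see for instance \cite{Kn09}.

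\begin{Construction}\label{minors}
Each of the $m+d-1$ diagonals of a generic $m\times d$ matrix is the main diagonal of a square submatrix. Let $\phi_m$ be the product of the determinants of these submatrices, omitting the $1\times1$ ones in the upper right and lower left corners. Then $\phi_m$ is homogeneous in each column and has total degree $md-2$. Two columns $i<j$ occur together in at least $m-(j-i)$ of its factors.

For a diagonal term order the initial term of $\phi_m$ is a square-free monomial. By semicontinuity of the log canonical threshold, $\phi_m$ defines a log canonical divisor at the origin, and hence everywhere by homogeneity. So it defines a log canonical divisor on $(\PP^{m-1})^d$. Set $Y=\prod_{(m,\sigma)}\PP^{m-1}$. The product of the $\phi_m$ over our list defines a log canonical divisor $\Theta$ on $Y^d$.
\end{Construction}

\begin{Proposition}\label{Gamma}
There is an effective divisor $\Gamma$ on $\MM$ such that $(\MM,\Gamma+\Delta)$ is log canonical and
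\begin{equation}\label{clG}
\sum_{(m,\sigma)}\Big(mH_\sigma-\frac{m-1}2T\Big)=\Gamma+\frac\kappa dH-\frac{\kappa(d-2)}6T.
\end{equation}
\end{Proposition}
\begin{proof}
We first construct a divisor in the required class. Let $\Lambda\subset V$ be a subspace of dimension $b$, Lagrangian if $X=LG(r,2r)$. Consider the hyperplane section $\Pi=\{S\in X\:|\:S\cap\Lambda\neq0\}$, and its smooth open subset $\Pi^\circ$ where $\dim(S\cap\Lambda)=1$. The locus $\Pi\setminus\Pi^\circ$ has codimension at least three in $X$. Define $v:\Pi^\circ\to Y$ by
$$S\longmapsto(S\cap\Lambda,\,S+\Lambda)\in\PP(\Lambda)\times\PP((V/\Lambda)^\vee),$$
keeping only the first factor in the Lagrangian case. A hyperplane in the factor attached to $(m,\sigma)$ pulls back to an open subset of a Schubert variety of class $\sigma$.

Let $\mathcal M'\subseteq\MM$ be the locus where $f^{-1}(\Pi)$ is finite, avoids the nodes and maps to $\Pi^\circ$. For a fixed map these conditions hold for general $\Lambda$. If the domain is irreducible they fail only for $\Lambda$ in a subset of codimension at least two. As $G$ permutes the $\Lambda$ transitively, $\MM\setminus\mathcal M'$ has codimension at least two.

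Let $\nu:\widetilde{\mathcal M}\to\mathcal M'$ be the finite flat cover of degree $d!$ parametrizing decompositions $f^{-1}(\Pi)=w_1+\dots+w_d$. Consider the divisors $R_{ij}=\{w_i=w_j\}$ and the morphism
$$\mu=\big(v(f(w_1)),\dots,v(f(w_d))\big):\widetilde{\mathcal M}\longrightarrow Y^d.$$
The discriminant of $f^{-1}(\Pi)$ has class $T$ and pulls back to $2\sum_{i<j}R_{ij}$. So $\nu_*R_{ij}=(d-2)!\,T$. Moreover, $\nu_*\mu^*$ maps the hyperplane class of each of the $d$ factors attached to $(m,\sigma)$ to $(d-1)!\,H_\sigma$.

Locally, the columns of our matrices are the values at $w_1,\dots,w_d$ of a single vector-valued function. So each minor is divisible by the Vandermonde determinant of the corresponding $w_i$. We will see below that $\mu$ is smooth along an entire fiber of $\nu$, so $\mu^*\Theta$ is a divisor. Therefore
$$\Gamma_\Lambda=\frac1{d!}\,\nu_*\Big(\mu^*\Theta-\sum_{(m,\sigma)}\sum_{i<j}\big(m-(j-i)\big)R_{ij}\Big)$$
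is effective, and we extend it to $\MM$ by taking closures. Since $\sum_{i<j}(j-i)=\binom{d+1}3$, its class is
$$\sum_{(m,\sigma)}\Big(\frac{md-2}dH_\sigma-\Big(\frac m2-\frac{d+1}6\Big)T\Big),$$
which is the class required by (\ref{clG}).

Next, let $f:C\to X$ be a stable map whose image is a line $\ell$. We show that $(\MM,\Gamma_\Lambda+\Delta)$ is log canonical near $[f]$ for general $\Lambda$. The line meets $\Pi$ transversally in one point $x\in\Pi^\circ$, and $f^{-1}(x)$ consists of $d$ distinct smooth points $w_i$. So $\nu$ is \'etale over $[f]$, and the $R_{ij}$ miss $\nu^{-1}[f]$. A first order deformation $z\in H^0(C,f^*T_X)$ moves $f(w_i)$ inside $\Pi$ by the image of $z(w_i)$ in $N_{\ell/X,x}\cong T_x\Pi$.

Fix $y\in\ell\setminus\{x\}$, corresponding to a subspace $S_y$. The chart $X\setminus\Pi$ centered at $y$ is $S_y^\vee\otimes\Lambda$, or $\Sym^2\Lambda$ in the Lagrangian case. The lines through $y$ are spanned by the tensors of rank one, and $\ell'\mapsto v(\ell'\cap\Pi)$ identifies the variety of these lines with $Y$. Hence every vector in $T_{v(x)}Y$ has the form $dv(\eta(x))$ for some $\eta\in\Hom(\OO_\ell(y),N_{\ell/X})$.

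Since $H^1(C,\OO_C)=0$, the sections of $f^*\OO_\ell(1)$ take arbitrary values at $w_1,\dots,w_d$. Applying $f^*\eta$ to them gives sections of $f^*N_{\ell/X}$, which lift to $f^*T_X$ because $H^1(C,f^*T_\ell)=0$. So $d\mu$ is already surjective on the deformations fixing the pointed domain. In other words, the morphism from $\widetilde{\mathcal M}$ to the product of $Y^d$ and the stack of pre-stable curves is smooth along $\nu^{-1}[f]$. Thus $\mu^*\Theta+\nu^*\Delta$ is log canonical there. \'Etale locally at $[f]$, the divisor $\Gamma_\Lambda+\Delta$ is the average of $d!$ such divisors, so it is log canonical too.

Finally, let $\mathfrak a$ be the base ideal of the linear system spanned by the $G$-translates of $d!\,\Gamma_\Lambda$. The locus where $(\MM,\Delta,\mathfrak a^{1/d!})$ is not log canonical is closed and $G$-stable. If it were not empty, its image in $\M$ would contain a $B$-fixed point. The image of the corresponding map would be a $B$-stable curve, that is the Schubert line, and we have just excluded this. By Bertini's theorem we may take for $d!\,\Gamma$ a general member of this linear system.
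\end{proof}

\begin{thm}\label{quintics}
The spaces $\M_{0,n}(LG(r,2r),4)$ with $n\leq2$ and $\M_{0,0}(LG(r,2r),5)$ are of Fano type. If $X$ is a Grassmannian then $\M_{0,n}(X,4)$ is of Fano type for $n\leq1$.
\end{thm}
\begin{proof}
By Remark \ref{FT} it is enough to treat the largest $n$ in each case. Formula (\ref{Ac}) with all $c_{ij}=\frac2{N-1}$ reads
$$\sum_{j\in J}U_j=\frac1{N-1}\Big(T+2\sum_kev_k^*L-\sum_s|\dd'||\dd''|\Delta_s\Big).$$
Set $\tau=\frac{\kappa(d-2)}6-\frac1{N-1}$. Substitute this formula and (\ref{clG}) in (\ref{KLG}), and eliminate $T$ by (\ref{T}). We get
$$-K_{\MM}=\Gamma+\theta H+\frac2{N-1}\sum_kev_k^*L+\sum_sb_s\Delta_s,$$
where
$$\theta=\frac{\kappa-(d-1)\tau}d,\qquad b_s=2-\frac{|\dd'||\dd''|}{N-1}-\frac{\tau\,d'd''}d.$$
We may assume that $|\dd'|\leq N/2$, and $|\dd'|=1$ forces $d'=1$. The following table gives $\tau$, $\theta$ and the range of $b_s$.
$$\renewcommand{\arraystretch}{1.35}
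\begin{array}{c|c|cc|ccc}
X&(n,d)&\tau&\theta&|\dd'|=1&|\dd'|=2&|\dd'|=3\\ \hline
LG(r,2r)&(2,4)&\frac2{15}&\frac3{20}&\frac9{10}&[\frac4{15},\frac25]&[\frac1{15},\frac1{10}]\\
\text{Grassmannian}&(1,4)&\frac5{12}&\frac3{16}&\frac{11}{16}&[\frac1{12},\frac3{16}]&\\
LG(r,2r)&(0,5)&\frac14&0&\frac45&\frac15&
\end{array}$$
In all cases $0<b_s<1$. In the first two rows $H$ and the $ev_k^*L$ appear with positive coefficients, so Lemmas \ref{nef} and \ref{crit} apply. In the last row $\Gamma=\frac{r+6}{10}H$ modulo boundary divisors. Hence the ample class of Lemma \ref{nef} is a non-negative multiple of $\Gamma$ plus a combination of the $\Delta_s$, and Lemma \ref{crit} applies again.
\end{proof}

The node defining $LG(r,2r)$ is long, so Theorems \ref{cubics} and \ref{quintics} together give Theorem \ref{A}(c).

\begin{thebibliography}{BCHM10}
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
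\bibitem[BF14]{BF14} A. Braverman, M. Finkelberg, \emph{Semi-infinite Schubert varieties and quantum K-theory of flag manifolds}, J. Amer. Math. Soc. 27 (2014).
\bibitem[BGLM24]{BGLM24} L. Braun, D. Greb, K. Langlois, J. Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. 237 (2024).
\bibitem[Br26]{Br26} L. Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.
\bibitem[CC10]{CC10} D. Chen, I. Coskun, \emph{Stable base locus decompositions of Kontsevich moduli spaces}, Michigan Math. J. 59 (2010).
\bibitem[CC11]{CC11} D. Chen, I. Coskun, \emph{Towards Mori's program for the moduli space of stable maps}, with an appendix by C. Crissman, Amer. J. Math. 133 (2011).
\bibitem[Ch08]{Ch08} D. Chen, \emph{Mori's program for the Kontsevich moduli space $\M_{0,0}(\PP^3,3)$}, Int. Math. Res. Not. (2008), rnn067.
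\bibitem[ChM17]{ChM17} K. Chung, H.-B. Moon, \emph{Mori's program for the moduli space of conics in Grassmannian}, Taiwanese J. Math. 21 (2017).
\bibitem[CHS08]{CHS08} I. Coskun, J. Harris, J. Starr, \emph{The effective cone of the Kontsevich moduli space}, Canad. Math. Bull. 51 (2008).
\bibitem[CHS09]{CHS09} I. Coskun, J. Harris, J. Starr, \emph{The ample cone of the Kontsevich moduli space}, Canad. J. Math. 61 (2009).
\bibitem[CM22]{CM22} E. Corniani, A. Massarenti, \emph{Complete symplectic quadrics and Kontsevich spaces of conics in Lagrangian Grassmannians}, Adv. Math. 397 (2022).
\bibitem[dJS17]{dJS17} A. J. de Jong, J. Starr, \emph{Divisor classes and the virtual canonical bundle for genus zero maps}, in Geometry over nonclosed fields, Springer, 2017.
\bibitem[FFKM99]{FFKM99} B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirkovi\'c, \emph{Semiinfinite flags II. Local and global intersection cohomology of quasimaps' spaces}, arXiv:alg-geom/9711009.
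\bibitem[FMW26]{FMW26} H. Fang, A. Massarenti, X. Wu, \emph{Compactifications of spaces of symmetric matrices and pointed Kontsevich spaces of isotropic Grassmannians}, arXiv:2603.05808.
\bibitem[FP97]{FP97} W. Fulton, R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).
\bibitem[HK00]{HK00} Y. Hu, S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).
\bibitem[KeM13]{KeM13} S. Keel, J. McKernan, \emph{Contractible extremal rays on $\M_{0,n}$}, in Handbook of moduli II, Int. Press, 2013.
\bibitem[Kn09]{Kn09} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.
\bibitem[KoM98]{KoM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[KP01]{KP01} B. Kim, R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.
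\bibitem[KwP26]{KwP26} M. Kwon, N. Perrin, \emph{Sphericality of spaces of conics on homogeneous spaces}, arXiv:2606.17779.
\bibitem[LM03]{LM03} J. M. Landsberg, L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003).
\bibitem[Ma26]{Ma26} A. Massarenti, \emph{Finite generation of Cox rings of Kontsevich spaces of rational quartics}, arXiv:2612.02266.
\bibitem[Pan99]{Pan99} R. Pandharipande, \emph{Intersections of $\QQ$-divisors on Kontsevich's moduli space $\M_{0,n}(\PP^r,d)$ and enumerative geometry}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem[Par07]{Par07} A. Parker, \emph{An elementary GIT construction of the moduli space of stable maps}, Illinois J. Math. 51 (2007).
\bibitem[PS09]{PS09} Yu. G. Prokhorov, V. V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009).
\bibitem[Th98]{Th98} J. F. Thomsen, \emph{Irreducibility of $\M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998).
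\bibitem[Wo05]{Wo05} C. Woodward, \emph{On D. Peterson's comparison formula for Gromov--Witten invariants of $G/P$}, Proc. Amer. Math. Soc. 133 (2005).
\end{thebibliography}

\end{document}
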